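\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\def\P{\mathbb{P}}
\def\C{\mathcal}
\let\eps\varepsilon
\def\nr{[n]^{(r)}}
\def\VV{\mathbf{V}}
\def\NN{\mathbf{N}}
\def\MM{\mathbf{M}}

\begin{document}

\title[Stability of the Erd\H{o}s--Ko--Rado theorem]{A short proof of the stability of the Erd\H{o}s--Ko--Rado theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How sparse can a random subgraph of the Kneser graph $K(n,r)$ be before its independence number exceeds the Erd\H{o}s--Ko--Rado bound? Bollob\'as, Narayanan and Raigorodskii found the sharp threshold for all $2 \le r = o(n^{1/3})$. We give a short, self-contained proof of their theorem, in which the harder half comes down to one application of the Cauchy--Schwarz inequality and one union bound.
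\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of a random version of the Erd\H{o}s--Ko--Rado theorem. Let $\nr$ denote the collection of $r$-element subsets of $[n] = \{1,\dots,n\}$. A family $\C{A} \subset \nr$ is \emph{intersecting} if no two of its members are disjoint. The obvious examples are the \emph{stars}, a star being the family of all $r$-sets through a given point. Erd\H{o}s, Ko and Rado~\cite{EKR} showed that for $n \ge 2r$, no intersecting family is larger than a star.

This may be read as a statement about the \emph{Kneser graph} $K(n,r)$, in which the vertices are the members of $\nr$ and the edges are the disjoint pairs: its independence number $\alpha(K(n,r))$ is $\binom{n-1}{r-1}$. Many extremal theorems survive when the underlying structure is thinned at random; see~\cite{BSS} for an early example and~\cite{CG, Schacht} for general results. In this spirit, let $K_p(n,r)$ be the random graph that keeps each edge of $K(n,r)$ with probability $p$, all choices being independent. Bollob\'as, Narayanan and Raigorodskii~\cite{BNR} posed the following problem.

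\begin{problem}
How large must $p$ be to ensure that $\alpha(K_p(n,r)) = \binom{n-1}{r-1}$ with high probability?
\end{problem}

They proved that for small $r$, the answer is given by the function
\[ p_c(n,r) = \frac{(r+1)\log n - r\log r}{\binom{n-1}{r-1}}. \]

\begin{theorem}[\cite{BNR}]\label{main}
Let $\eps > 0$ be fixed, and suppose that $2 \le r = r(n) = o(n^{1/3})$. As $n \to \infty$, we have
\[
\P\left(\alpha(K_p(n,r)) = \binom{n-1}{r-1}\right) \to
\begin{cases}
1 & \text{if } p \ge (1+\eps)p_c(n,r),\\
0 & \text{if } p \le (1-\eps)p_c(n,r).
\end{cases}
\]
Moreover, in the first case, with high probability every independent set of size $\binom{n-1}{r-1}$ in $K_p(n,r)$ is a star.
\end{theorem}

Larger values of $r$ were subsequently studied by Balogh, Bollob\'as and Narayanan~\cite{BBN}, Das and Tran~\cite{DT}, and Devlin and Kahn~\cite{DK}. Balogh, Krueger and Luo~\cite{BKL} completed the determination of the sharp threshold for all $n > 2r$, relying on~\cite{BNR, DT} when $r/n$ is small, and Yang~\cite{Yang} recently settled their conjecture on hitting times. A general theorem of Pokhachevskiy and Raigorodskii~\cite{PR} recovers the threshold in Theorem~\ref{main} up to a constant factor.

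The main difficulty in Theorem~\ref{main} is to rule out independent families that are far from every star. In~\cite{BNR}, this takes three separate arguments, according to the maximum degree of the family and to whether $r \le \log n$; the last of them enumerates families by their points of large degree and the degrees of those points. Das and Tran~\cite{DT} instead show that the number of disjoint pairs in a family of size $\binom{n-1}{r-1}$ grows at least linearly with its distance from the nearest star (see also~\cite[Theorem~2.6]{BKL}). Their proof uses the spectrum of the Kneser graph and a theorem of Filmus~\cite{Filmus} on nearly affine Boolean functions. It loses a constant factor, and yields the sharp threshold only for large $r$.

We follow the plan of Das and Tran. Our point is that when $r = o(n^{1/3})$, the estimate needed for distant families can be proved in a few lines, and with the best possible constant (Lemma~\ref{pairs}). This constant is good enough even for $r = 2$, so a single union bound deals with every family and every $r$. The argument uses no earlier results on set systems, not even the Erd\H{o}s--Ko--Rado theorem.

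Section~\ref{prelim} fixes notation and records some routine estimates. The two halves of Theorem~\ref{main} are proved in Sections~\ref{upper} and~\ref{lower}, and Section~\ref{conc} contains two closing comments.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
The star consisting of the sets through $x \in [n]$ is denoted by $\C{S}_x$. For $\C{A} \subset \nr$, let $d(\C{A}) = \max_x |\C{A} \cap \C{S}_x|$ be its \emph{maximum degree}, and let $e(\C{A})$ be the number of unordered disjoint pairs in $\C{A}$. As in~\cite{BNR}, we put
\[ \NN = \binom{n-1}{r-1}, \qquad \VV = \binom{n}{r} = \frac{n\NN}{r}, \qquad \MM = \binom{n-r-1}{r-1}. \]
Thus a star has $\NN$ members, and each $r$-set outside it is disjoint from exactly $\MM$ of them. We also put $L = \log n + r\log(n/r)$, so that $p_c(n,r) = L/\NN$.

Throughout, $2 \le r = o(n^{1/3})$ and $n$ is sufficiently large. Error terms depend only on $n$, $r$ and $\eps$. Both properties in Theorem~\ref{main} are preserved when edges of $K(n,r)$ are added, so we may assume that $\eps \le 1/3$ and that $p = (1 \pm \eps)L/\NN$.

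\subsection{Estimates}
We use the bounds $(a/b)^b \le \binom{a}{b} \le a^b/b! \le (ea/b)^b$ and $1 - p \le e^{-p}$ freely. For distinct $x, y \in [n]$, we have
\begin{equation}\label{codeg}
|\C{S}_x \cap \C{S}_y| = \binom{n-2}{r-2} \le \frac{r\NN}{n}.
\end{equation}
Hence an $r$-set outside a star meets at most $r^2\NN/n$ of its members, and so $\MM = (1-o(1))\NN$. Next,
\begin{equation}\label{Lbound}
L \ge (r+1)\log(n/r) \ge 3\log(n/r) \ge 2\log n;
\end{equation}
in particular, $r = o(L)$. Finally, $p_c(n,r) \to 0$, because $L \le (r+1)\log n$ and $\NN \ge n-1$.

\section{Upper bound for the critical threshold}\label{upper}

We first count disjoint pairs. Set $\delta = \sqrt{r^3/n}$, so that our hypothesis on $r$ says precisely that $\delta \to 0$. The first bound in the lemma below is immediate and appears in~\cite{BNR}, as does the idea of counting intersecting pairs by squared degrees. For the second, we exploit the fact that distinct stars barely overlap. The calculation is of the kind used by Boas~\cite{Boas} and Bellman~\cite{Bellman} to extend Bessel's inequality to almost orthogonal vectors.

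\begin{lemma}\label{pairs}
If $\C{A} \subset \nr$ satisfies $|\C{A}| = \NN$ and $d(\C{A}) = \NN - i$, then $e(\C{A}) \ge m_i$, where
\[ m_i = \max\left\{ i(\MM - i),\ \frac{\NN(i - \delta\NN)}{2} \right\}. \]
\end{lemma}

\begin{proof}
Consider the star at a point of maximum degree. Each of the $i$ members of $\C{A}$ outside this star is disjoint from $\MM$ sets of the star, of which at most $i$ are missing from $\C{A}$. This gives the first bound.

For the second, write $d = d(\C{A})$ and $d_x = |\C{A} \cap \C{S}_x|$, and define $s$ by
\[ s\NN = \sum_{A,B \in \C{A}} |A \cap B| = \sum_{A \in \C{A}} \sum_{x \in A} d_x = \sum_{x \in [n]} d_x^2. \]
By the Cauchy--Schwarz inequality, \eqref{codeg} and the identity $\sum_x d_x = r\NN$,
\begin{align*}
s^2\NN \le \sum_{A \in \C{A}} \Bigl(\sum_{x \in A} d_x\Bigr)^2
&= \sum_{x} d_x^3 + \sum_{x \ne y} d_x d_y\, |\C{A} \cap \C{S}_x \cap \C{S}_y|\\
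&\le ds\NN + (r\NN)^2 \cdot \frac{r\NN}{n}.
\end{align*}
Thus $s(s-d) \le (\delta\NN)^2$, which forces $s \le d + \delta\NN$. At most $s\NN$ of the $\NN^2$ ordered pairs of members of $\C{A}$ intersect, so
\[ 2e(\C{A}) \ge \NN(\NN - s) \ge \NN(i - \delta\NN). \qedhere \]
\end{proof}

In the union bound, we cannot afford to choose freely which members of a star are missing from our family. The remedy comes from~\cite{BNR}: a set need only be left out if some edge of $K_p(n,r)$ forces it out, and edges are unlikely. There this is implemented by counting maximal independent sets of all sizes. It is quicker to work with neighbourhoods, which play a similar role in~\cite{BKL, Yang}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Let $p = (1+\eps)L/\NN$. For $1 \le i \le \NN$, let $E_i$ be the event that $K_p(n,r)$ has an independent family $\C{A}$ with $|\C{A}| = \NN$ and $d(\C{A}) = \NN - i$. If no $E_i$ occurs, then every independent family of size $\NN$ is a star. There is then no independent family of size $\NN + 1$ either, since any two of its subfamilies of size $\NN$ would be stars sharing $\NN - 1$ sets, contrary to~\eqref{codeg}. So it suffices to show that $\sum_i \P(E_i) = o(1)$.

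Suppose that $\C{A}$ witnesses $E_i$. Let $x$ be a point of maximum degree, let $\C{B} = \C{A} \setminus \C{S}_x$, and let $\C{T}$ consist of the members of $\C{S}_x$ that have a neighbour in $\C{B}$ in $K_p(n,r)$. As $\C{A}$ is independent, $\C{T} \subset \C{S}_x \setminus \C{A}$, and so $\C{B} \cup (\C{S}_x \setminus \C{T})$ contains $\C{A}$. Using Lemma~\ref{pairs}, we see that the families $\C{B} \subset \nr \setminus \C{S}_x$ and $\C{T} \subset \C{S}_x$ have the following properties:
\begin{enumerate}
\item[(a)] $|\C{B}| = i$, $|\C{T}| \le i$ and $e(\C{B} \cup (\C{S}_x \setminus \C{T})) \ge m_i$;
\item[(b)] $\C{B} \cup (\C{S}_x \setminus \C{T})$ is independent in $K_p(n,r)$;
\item[(c)] every member of $\C{T}$ has a neighbour in $\C{B}$ in $K_p(n,r)$.
\end{enumerate}

Property (a) does not involve the random graph. For a fixed triple $(x, \C{B}, \C{T})$ satisfying (a), condition (b) and the $|\C{T}|$ conditions in (c) concern pairwise disjoint sets of edges, so the probability that they all hold is at most $e^{-pm_i}(ip)^{|\C{T}|}$. Since $p\NN = (1+\eps)L \ge 1$, we have
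\[ \sum_{j=0}^{i} \binom{\NN}{j}(ip)^j \le (p\NN)^i \sum_{j=0}^{i} \frac{i^j}{j!} \le (ep\NN)^i = e^{o(iL)}. \]
Summing over all triples therefore gives
\begin{equation}\label{union}
\P(E_i) \le n\binom{\VV}{i} e^{-pm_i + o(iL)}.
\end{equation}
It remains to substitute the two expressions in the definition of $m_i$.

\medskip
\textbf{Case 1: Close to a star.} If $i \le \eps\NN/2$, then
\[ pm_i \ge pi(\MM - i) \ge (1+\eps)(1 - \eps/2 - o(1))iL \ge (1 + \eps/4)iL, \]
while
\[ n\binom{\VV}{i} \le (n\VV)^i \le e^{(L+r)i} = e^{(1+o(1))iL}. \]

\textbf{Case 2: Far from every star.} If $i > \eps\NN/2$, then $\delta\NN = o(i)$, so
\[ pm_i \ge p\NN(i - \delta\NN)/2 \ge iL/2. \]
Also $i > \eps(n-1)/2 \ge \log n$, so by~\eqref{Lbound},
\[ n\binom{\VV}{i} \le e^i\left(\frac{e\VV}{i}\right)^i \le \left(\frac{2e^2}{\eps} \cdot \frac{n}{r}\right)^i \le e^{(1/3+o(1))iL}. \]

In both cases, \eqref{union} shows that $\P(E_i) \le e^{-\eps iL/5}$. Since $L \to \infty$, the sum of these bounds over $i \ge 1$ is $o(1)$, as required.
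\end{proof}

\section{Lower bound for the critical threshold}\label{lower}

Below the threshold we look, as in~\cite{BNR}, for a set that can be added to a star. Das and Tran~\cite{DT} noted that for one fixed star, different sets can be added independently of each other, which settles the matter when $r \to \infty$. To cover all $r \ge 2$ while keeping this independence, we take the centres of the stars from one half of $[n]$ and the added sets from the other.

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Let $p = (1-\eps)L/\NN$ and $X = \{1, \dots, \lfloor n/2 \rfloor\}$. For $x \in X$ and an $r$-set $A \subset [n] \setminus X$, let $F_{A,x}$ be the event that $A$ has no neighbour in $\C{S}_x$ in $K_p(n,r)$, and let $F_A = \bigcup_{x \in X} F_{A,x}$. If any $F_A$ occurs, then $\alpha(K_p(n,r)) > \NN$. The event $F_A$ depends only on the edges from $A$ to sets that meet $X$. These sets of edges are disjoint for different $A$, so the events $F_A$ are mutually independent.

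As $p \to 0$ and $\MM = (1-o(1))\NN$, each $F_{A,x}$ has probability
\[ q = (1-p)^{\MM} = e^{-(1-\eps+o(1))L}. \]
For $x \ne y$, \eqref{codeg} gives
\[ \P(F_{A,x} \cap F_{A,y}) \le (1-p)^{2\MM - r\NN/n} = q^{2-o(1)} = o(q/n), \]
where the last step uses $\eps \le 1/3$ and the bound $n \le e^{L/2}$ from~\eqref{Lbound}. By the first two terms of inclusion--exclusion,
\[ \P(F_A) \ge |X|q - \binom{|X|}{2} \cdot o(q/n) \ge nq/3. \]
There are at least $(n/2r)^r$ choices for $A$. Since $n(n/r)^r = e^L$ and $r = o(L)$, the probability that no $F_A$ occurs is at most
\[ \exp\left(-\left(\frac{n}{2r}\right)^r \frac{nq}{3}\right) = \exp\left(-\frac{e^L q}{3 \cdot 2^r}\right) = \exp\left(-e^{(\eps+o(1))L}\right) = o(1). \qedhere \]
\end{proof}

\section{Conclusion}\label{conc}

The constant $1/2$ in Lemma~\ref{pairs} cannot be improved. Fix $k \ge 2$, and build a family of size $\NN$ from $k$ nearly equal parts, each inside a different star. By~\eqref{codeg}, this family has $i = (1 - 1/k + o(1))\NN$, and it contains at most $(1/2 + o(1))i\NN$ disjoint pairs. Case~2 needs only the constant $1/3$, which is why small values of $r$ require no special treatment.

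The full strength of the assumption $r = o(n^{1/3})$ is needed only to make $\delta$ tend to zero. It would be interesting to know whether an equally direct count of disjoint pairs can replace the analytic tools behind~\cite{DT, DK, BKL} when $r$ is proportional to $n$.

\begin{thebibliography}{99}

\bibitem{BSS}
L.~Babai, M.~Simonovits and J.~Spencer, \emph{Extremal subgraphs of random graphs}, J. Graph Theory \textbf{14} (1990), 599--622.

\bibitem{BBN}
J.~Balogh, B.~Bollob\'as and B.~P. Narayanan, \emph{Transference for the Erd\H{o}s--Ko--Rado theorem}, Forum Math. Sigma \textbf{3} (2015), e23.

\bibitem{BKL}
J.~Balogh, R.~A. Krueger and H.~Luo, \emph{Sharp threshold for the Erd\H{o}s--Ko--Rado theorem}, Random Structures Algorithms \textbf{62} (2023), 3--28.

\bibitem{Bellman}
R.~Bellman, \emph{Almost orthogonal series}, Bull. Amer. Math. Soc. \textbf{50} (1944), 517--519.

\bibitem{Boas}
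R.~P. Boas, \emph{A general moment problem}, Amer. J. Math. \textbf{63} (1941), 361--370.

\bibitem{BNR}
B.~Bollob\'as, B.~P. Narayanan and A.~M. Raigorodskii, \emph{On the stability of the Erd\H{o}s--Ko--Rado theorem}, J. Combin. Theory Ser. A \textbf{137} (2016), 64--78.

\bibitem{CG}
D.~Conlon and W.~T. Gowers, \emph{Combinatorial theorems in sparse random sets}, Ann. of Math. \textbf{184} (2016), 367--454.

\bibitem{DT}
S.~Das and T.~Tran, \emph{Removal and stability for Erd\H{o}s--Ko--Rado}, SIAM J. Discrete Math. \textbf{30} (2016), 1102--1114.

\bibitem{DK}
P.~Devlin and J.~Kahn, \emph{On ``stability'' in the Erd\H{o}s--Ko--Rado theorem}, SIAM J. Discrete Math. \textbf{30} (2016), 1283--1289.

\bibitem{EKR}
P.~Erd\H{o}s, C.~Ko and R.~Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2) \textbf{12} (1961), 313--320.

\bibitem{Filmus}
Y.~Filmus, \emph{Friedgut--Kalai--Naor theorem for slices of the Boolean cube}, Chicago J. Theoret. Comput. Sci. (2016), Article 14.

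\bibitem{PR}
V.~A. Pokhachevskiy and A.~M. Raigorodskii, \emph{On threshold probabilities for the stability of the independence number of a random subgraph}, preprint (2026), arXiv:2611.22185.

\bibitem{Schacht}
M.~Schacht, \emph{Extremal results for random discrete structures}, Ann. of Math. \textbf{184} (2016), 333--365.

\bibitem{Yang}
J.~Yang, \emph{Hitting times for the Erd\H{o}s--Ko--Rado theorem}, preprint (2026), arXiv:2612.01800.

\end{thebibliography}

\end{document}
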